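# Racah algebras of all ranks inside enveloping algebras: three scalar parameters and no more

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bockting-Conrad and Huang embedded the rank-one Racah algebra in $\mathbb F[a,b,c]\otimes U(\mathfrak{sl}_2)$. We extend their map to an embedding of the higher rank Racah algebra $\mathcal R_n$ in $\mathbb F[a,b,c]\otimes U(\mathfrak{sl}_2)^{\otimes(n-2)}$, for every $n\ge3$. It sends three of the central generators $C_i$ to the coefficient ring. In characteristic zero we prove that four is impossible, for every commutative coefficient ring and every finite-dimensional Lie algebra. In particular, the embedding in $U(\mathfrak{sl}_{n-1})$ conjectured by De Bie, Vinet and van de Vijver does not exist for $n\ge4$ if the $C_i$ are treated as parameters.

## 1. Introduction

Let $\mathbb F$ be a field of characteristic not $2$ and let $U=U(\mathfrak{sl}_2)$. The equitable generators $x=-f-h/2$, $y=h/2$, $z=e-h/2$ satisfy $[x,y]=x+y$ and its cyclic permutations. The Casimir element is
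$$\Lambda=ef+\tfrac14h(h-2)=-\tfrac12(xy+yx+yz+zy+zx+xz).$$

For $g\in\mathfrak{sl}_2$, let $g_i$ be its copy in the $i$th factor of $U^{\otimes n}$. For $I\subseteq[n]=\{1,\dots,n\}$, put $g_I=\sum_{i\in I}g_i$, and let $C_I$ be the image of $\Lambda$ under $g\mapsto g_I$. The **Racah algebra $\mathcal R_n$ of rank $n-2$** is the subalgebra generated by all $C_I$ [DGVV]. It is generated by the central elements $C_i$ and the elements $P_{ij}=C_{ij}-C_i-C_j$.

### Known results

Realizations of the rank-one algebra in $U$ with numerical parameters are due to Granovskii–Zhedanov, Gao–Wang–Hou and Genest–Vinet–Zhedanov; see the references in [CGPV, DIVV]. Bockting-Conrad and Huang [BH] proved the universal version. Their algebra $\Re=\langle A,B,C\rangle$ has an embedding $\natural$ in $\mathbb F[a,b,c]\otimes U$ with
$$A^\natural=a(a+1)+(b-c-a)x+(a+b-c+1)y-xy.$$
The images $B^\natural,C^\natural$ are obtained by cycling $(a,b,c)$ and $(x,y,z)$.

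The following is known in higher rank.

* In characteristic zero, $\mathcal R_n$ is the whole centralizer of the diagonal $\mathfrak{sl}_2$ in $U^{\otimes n}$ (Crampé–Gaboriaud–Poulain d'Andecy–Vinet [CGPV]).
* De Bie, Vinet and van de Vijver [DVV] realized $\mathcal R_n$, with all $C_i$ scalar, in a *quotient* of $U(\mathfrak{sl}_{n-1})$ consisting of differential operators. They conjectured that there is an embedding in the enveloping algebra itself.
* Groenevelt and Wagenaar [GW] realized a $q$-analogue of $\mathcal R_4$ in $U_q(\mathfrak{sl}_2)^{\otimes2}$ by means of coproducts. This is a precursor of the homomorphism in Theorem A.
* Crampé, Post and Vinet [CPV] recently realized $\mathcal R_4$ in the differential model of the rank-two Jacobi algebra.

### New results

Label the factors of $U^{\otimes(n-2)}$ by $O=\{0,4,5,\dots,n\}$, and write $\bar g=g_O$.

**Theorem A.** *For every $n\ge3$ there is an injective homomorphism*
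$$\natural_n:\mathcal R_n\longrightarrow\mathbb F[a,b,c]\otimes U^{\otimes(n-2)}$$
*with the following values:*

* $C_1,C_2,C_3\mapsto a(a+1),\ b(b+1),\ c(c+1)$;
* $C_{[n]}\mapsto C_0$, *and* $C_I\mapsto C_I$ *for* $I\subseteq\{4,\dots,n\}$;
* $C_{23},C_{13},C_{12}\mapsto A^\natural,B^\natural,C^\natural$, *with $\bar x,\bar y,\bar z$ in place of $x,y,z$;*
* $P_{1j}\mapsto(a+1)(y_j-x_j)+(\bar z+b-c)(x_j+y_j)$ *for $j\ge4$, and cyclically for $P_{2j},P_{3j}$.*

For $n=3$, the map $\natural_3^{-1}\natural$ identifies $\Re$ with a subalgebra of $\mathcal R_3$, and $\natural_3$ extends $\natural$.

The target of $\natural_n$ is the enveloping algebra of a Lie algebra of dimension $3n-3$. In characteristic zero this dimension is minimal. Indeed $\operatorname{gr}\mathcal R_n=\mathbb F[\mathfrak{sl}_2^n]^{SL_2}$, so $\mathcal R_n$ has Gelfand–Kirillov dimension $3n-3$.

The rank-one embedding makes all the $C_i$ scalar. Our main result is that this is impossible in higher rank.

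**Theorem B.** *Let $\mathbb F=\mathbb C$ and $n\ge4$, and let $1,a_1,\dots,a_n\in\mathbb C$ be linearly independent over $\mathbb Q$. Let $\mathfrak g$ be any finite-dimensional Lie algebra. Then every homomorphism $\phi:\mathcal R_n\to U(\mathfrak g)$ with $\phi(C_i)=a_i^2-\frac14$ for all $i$ has image $\mathbb C$.*

Together the two theorems give a sharp form of the theorem of [BH] in all ranks.

**Theorem C.** *Let $\operatorname{char}\mathbb F=0$, $n\ge3$ and $J\subseteq[n]$. The following are equivalent.*

1. *For some commutative algebra $K$ and some finite-dimensional Lie algebra $\mathfrak g$, there is an embedding $\mathcal R_n\to K\otimes U(\mathfrak g)$ that sends $C_j$ into $K$ for all $j\in J$.*
2. $|J|\le3$.

**Relation to the conjecture.** The statement in [DVV] does not prescribe the images of the $C_i$. If they are parameters, as in [BH] and in the realization of [DVV], then Theorem B refutes the conjecture for every $n\ge4$, even with $\mathfrak{sl}_{n-1}$ replaced by any other finite-dimensional Lie algebra. We do not decide whether $\mathcal R_n$ embeds in $K\otimes U(\mathfrak{sl}_{n-1})$ with at most three $C_i$ in $K$. Theorem A does give such an embedding for $\mathfrak{sp}_{2n-4}\supseteq\mathfrak{sl}_2^{n-2}$, a simple Lie algebra of the same rank.

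**Method.** For Theorem B we construct an algebra $\mathcal H$ of $8\times8$ matrices over the specialized algebra $\mathcal R_4$, and show that $\operatorname{Ext}^3$ vanishes on the relevant $\mathcal H$-modules. Since $H_3(\mathfrak{sl}_N)\neq0$, cyclic homology then forces certain traces to be polynomials in the highest weight with harmonic leading term. Positivity makes them constant.

Ladder operators for the Racah algebra go back to Granovskii and Zhedanov. Our passage to $\mathcal H$ is in the spirit of the flag orders of Webster [W] and Hartwig [H]. Cyclic homology of enveloping algebras was computed by Kassel [K]; we prove the consequence we need directly. Standard facts on enveloping algebras are in [D].

## 2. Proof of Theorem A

Put $\mathfrak s=\mathfrak{sl}_2$ and $\mathcal A=U(\mathfrak s^{n+1})$, with factors labelled $0,\dots,n$. Let $\mathfrak d\subset\mathfrak s^{n+1}$ be the diagonal. The Borel subalgebras
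$$\mathfrak b_1=\langle x,y\rangle,\qquad\mathfrak b_2=\langle y,z\rangle,\qquad\mathfrak b_3=\langle z,x\rangle$$
have zero intersection. Hence $\mathfrak s^{n+1}=\mathfrak d\oplus\mathfrak p$, where $\mathfrak p=\mathfrak b_1\oplus\mathfrak b_2\oplus\mathfrak b_3\oplus\mathfrak s^O$ and $\mathfrak b_i$ lies in factor $i$. By the PBW theorem, $\mathcal A=\mathfrak d\mathcal A\oplus U(\mathfrak p)$. Let $\mathrm{pr}$ be the projection onto $U(\mathfrak p)$.

Elements $r,r'\in\mathcal R_n$ commute with $\mathfrak d$. So, modulo $\mathfrak d\mathcal A$,
$$rr'\equiv r\,\mathrm{pr}(r')\equiv\mathrm{pr}(r)\,\mathrm{pr}(r').$$
Thus $\mathrm{pr}$ is a homomorphism on $\mathcal R_n$. Let $\chi:U(\mathfrak p)\to\mathbb F[a,b,c]\otimes U^{\otimes(n-2)}$ be the homomorphism that is the identity on the factors in $O$ and sends
$$y_1,-x_1\mapsto a+1,\qquad z_2,-y_2\mapsto b+1,\qquad x_3,-z_3\mapsto c+1.$$
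Define $\natural_n=\chi\circ\mathrm{pr}$.

**The values.** We have $\Lambda=x-xy-z(x+y)$, and for $j\in O$,
$$P_{1j}=-x_1(y_j+z_j)-y_1(x_j+z_j)-z_1(x_j+y_j).$$
Modulo $\mathfrak d\mathcal A$, a leftmost factor $z_1$ can be replaced by $-z_2-z_3-\bar z$, which $\chi$ sends to $c-b-\bar z$. This gives the stated images of $C_1$ and $P_{1j}$, the latter also for $j=0$.

Write $\Lambda=\sum_t g^th^t$, where $\sum_t g^t\otimes h^t$ is a symmetric tensor. If $I'$ is the complement of $I$ in $\{0,\dots,n\}$, then
$$C_I-C_{I'}=\sum_t(g^t_I+g^t_{I'})(h^t_I-h^t_{I'})\in\mathfrak d\mathcal A.$$
Hence $C_{[n]}\mapsto C_0$. Likewise $C_{23}$ has the same image as $C_1+C_O+\sum_{j\in O}P_{1j}$, namely
$$a(a+1)+\bar x-\bar x\bar y+(a+1)(\bar y-\bar x)+(b-c)(\bar x+\bar y).$$
This is $A^\natural$. The other values follow by cyclic symmetry.

**Injectivity.** We may assume $\mathbb F$ is algebraically closed. Identify $\mathfrak s^*$ with $\mathfrak s$ by the trace form, and give $a,b,c$ degree one. Then $\chi\circ\mathrm{pr}$ respects the PBW filtrations. Its associated graded map is the quotient of $S(\mathfrak s^{n+1})$ by the ideal generated by $\mathfrak d$, $x_1+y_1$, $y_2+z_2$ and $z_3+x_3$. In other words, it restricts polynomial functions to
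$$\{(g_0,\dots,g_n):\ \textstyle\sum g_i=0,\ \ g_i\in\mathfrak b_i\text{ for }i=1,2,3\}.$$

Suppose $0\ne r\in\ker\natural_n$. Its symbol is a nonzero $SL_2$-invariant polynomial on $\mathfrak s^n$ that vanishes on $\mathfrak b_1\times\mathfrak b_2\times\mathfrak b_3\times\mathfrak s^{n-3}$. Three generic elements of $\mathfrak s$ lie in three distinct Borel subalgebras, and $SL_2$ is triply transitive on $\mathbb P^1$. So the conjugates of this subspace are dense in $\mathfrak s^n$, a contradiction. ∎

## 3. Ladder operators

Until the proof of Theorem C, we take $\mathbb F=\mathbb C$. For disjoint nonempty $I,J,K\subseteq[n]$, put
$$A=C_{I\cup J},\qquad B=C_{J\cup K},\qquad C=C_{I\cup K},$$
$$(c_0,c_1,c_2,c_3)=(C_{I\cup J\cup K},\,C_K,\,C_I,\,C_J).$$
The $c_i$ commute with each other and with $A,B,C$.

The following identities are [BH, Theorems 5.1 and 8.1], transported by $\natural_3^{-1}$ and then by $g_1,g_2,g_3\mapsto g_K,g_I,g_J$. We have $[A,B]=[B,C]=[C,A]=:2D$, and
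$$\begin{aligned}
\alpha&:=[A,D]+AC-BA=(c_0-c_1)(c_2-c_3),\\
\beta&:=[B,D]+BA-CB=(c_0-c_2)(c_3-c_1),\\
\gamma&:=[C,D]+CB-AC=(c_0-c_3)(c_1-c_2),\\
\delta&:=A+B+C=c_0+c_1+c_2+c_3,\\
\Omega&:=D^2+\tfrac12(BAC+CAB)+A^2+B\gamma-C\beta-A\delta\\
&\phantom{:}=(c_0+c_1-c_2-c_3)(c_0c_1-c_2c_3)-(c_0+c_1)(c_2+c_3).
\end{aligned}$$

Put $Y=(B-C)/2$, $T=(\delta-A)/2$ and $\kappa=\beta-\gamma$. Substituting $B=T+Y$ and $C=T-Y$, and using $\alpha+\beta+\gamma=0$, we obtain
$$\begin{gathered}[A,Y]=2D,\qquad[A,D]=AY+YA+\alpha,\\ [Y,D]=Q_1(A)-Y^2,\qquad D^2=YAY+\alpha Y+Q_2(A),\end{gathered}\tag{1}$$
where $Q_1(A)=\kappa/2+T^2-TA$ and $Q_2(A)=\Omega-T^2A+2TA+\kappa T$.

Set $m_1=c_2+c_3$, $d_1=c_2-c_3$, $m_2=c_0+c_1$ and $d_2=c_0-c_1$. For a central variable $u$, define
$$E(u)=2uD+2u(u-1)Y+\alpha,\qquad\Phi(u)=\prod_{i=1}^2\bigl(u^4-(2m_i+1)u^2+d_i^2\bigr).$$

**Lemma 1.** *Let $v$ be a vector in an $\mathcal R_n[u]$-module with $Av=u(u-1)v$. Then*
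$$AE(u)v=u(u+1)E(u)v,\qquad E(-u)E(u)v=\Phi(u)v.$$
*If $u$ is a nonzero scalar and $A$ is diagonalizable, then $E(u)v$ is $2u(2u-1)$ times the component of $Bv$ in the $u(u+1)$-eigenspace of $A$.*

*Proof.* Put $\theta=u(u-1)$. By (1),
$$AYv=(\theta Y+2D)v,\qquad ADv=\bigl((\theta+2)D+2\theta Y+\alpha\bigr)v.$$
These give the first identity. For the last assertion, project onto the $u(u+1)$-eigenspace. This kills $\alpha v$ and $Tv$, and the projection of $Dv$ is $u$ times that of $Yv$.

For the second identity, expand
$$E(-u)E(u)=\alpha^2+4u^2\bigl(\alpha Y-D^2-(u-1)DY+(u+1)YD+(u^2-1)Y^2\bigr).$$
By (1), $D^2v=(\theta Y^2+2YD+\alpha Y+Q_2(\theta))v$ and $DYv=(YD+Y^2-Q_1(\theta))v$. Therefore
$$E(-u)E(u)v=\bigl(\alpha^2+4u^2((u-1)Q_1(\theta)-Q_2(\theta))\bigr)v.$$
Now $\alpha=d_1d_2$, $\delta=m_1+m_2$, and
$$2\kappa=d_1^2+d_2^2-(m_1-m_2)^2,\qquad4\Omega=(m_2-m_1)(m_2^2-m_1^2+d_1^2-d_2^2)-4m_1m_2.$$
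Hence
$$\begin{aligned}4\bigl((u-1)Q_1(\theta)-Q_2(\theta)\bigr)&=(u^2-1)\bigl((\delta-u^2)^2-u^2\bigr)+2\kappa(u^2-1-\delta)-4\Omega\\&=u^6-2(\delta+1)u^4+\bigl((2m_1+1)(2m_2+1)+d_1^2+d_2^2\bigr)u^2\\&\qquad-(2m_1+1)d_2^2-(2m_2+1)d_1^2.\end{aligned}$$
This equals $(\Phi(u)-\alpha^2)/u^2$. ∎

## 4. The rank-two algebra with generic parameters

Fix $a_1,\dots,a_4$ such that $1,a_1,\dots,a_4$ are linearly independent over $\mathbb Q$. Put
$$R=\mathcal R_4/(C_i-a_i^2+\tfrac14:\ 1\le i\le4).$$
The elements $X_1=C_{12}+\frac14$, $X_2=C_{123}+\frac14$ and $X_3=C_{1234}+\frac14$ commute, and $X_3$ is central.

Let $E_1$ be the operator $E$ for $(I,J,K)=(\{1\},\{2\},\{3\})$, and let $E_2$ be the one for $(\{1,2\},\{3\},\{4\})$. Then $E_i$ commutes with $X_j$ for $j\neq i$.

### 4.1. Adjoining square roots

Let $\Gamma=\mathbb C[s_1,s_2,s_3]$ and $R[s]=R\otimes\Gamma$. The left module
$$M=R[s]\Big/\sum_iR[s](X_i-s_i^2)$$
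is free over $R$, with basis $s^\eta$ for $\eta\in\{0,1\}^3$. We write its $R$-endomorphisms on the right, so they form the algebra $\mathrm{Mat}_8(R)$. This algebra contains $\Gamma$, acting by multiplication. By Lemma 1 it also contains, for $i=1,2$, the maps
$$m(s)\cdot\mathbf e_i=m(s+\mathbf 1_i)E_i(\tfrac12+s_i),\qquad m(s)\cdot\mathbf f_i=m(s-\mathbf 1_i)E_i(\tfrac12-s_i).$$
Here $\mathbf 1_i$ is the $i$th unit vector.

Let $\mathcal H\subset\mathrm{Mat}_8(R)$ be generated by $\Gamma$ and these four maps. Lemma 1 gives
$$\begin{gathered}[s_j,\mathbf e_i]=\delta_{ij}\mathbf e_i,\qquad[s_j,\mathbf f_i]=-\delta_{ij}\mathbf f_i,\\ \mathbf f_i\mathbf e_i=\Phi_i(s_i+\tfrac12),\qquad\mathbf e_i\mathbf f_i=\Phi_i(s_i-\tfrac12),\end{gathered}\tag{2}$$
where, with each product taken over four choices of signs,
$$\Phi_1(u)=\prod(u\pm a_1\pm a_2)\prod(u\pm s_2\pm a_3),\qquad\Phi_2(u)=\prod(u\pm s_1\pm a_3)\prod(u\pm s_3\pm a_4).$$

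A sign change $\sigma\in\{\pm1\}^3$ acts on $M$ by $m(s)\mapsto m(\sigma s)$. Conjugation by $\sigma$ preserves $\mathcal H$: it exchanges $\mathbf e_i$ and $\mathbf f_i$ if $\sigma_i=-1$, and fixes them otherwise. Changing the signs of the $a_i$ does not change $R$ or $\mathcal H$.

For an $R$-module $V$, the space $\widetilde V=\operatorname{Hom}_R(M,V)=V^8$ is a left $\mathcal H$-module. Its $\Gamma$-eigenvectors are the maps
$$\varphi_{v,\xi}:m\mapsto m(\xi)v,\qquad\text{where }v\neq0\text{ and }X_iv=\xi_i^2v\text{ for all }i.$$
We call such a point $\xi\in\mathbb C^3$ a *weight* of $V$. The set of weights is stable under sign changes.

### 4.2. Weights

For $\epsilon\in\{\pm1\}^4$ and $\mathbf k\in\mathbb Z^3$, define $\xi^\epsilon(\mathbf k)\in\mathbb C^3$ by
$$\xi_i^\epsilon(\mathbf k)=\epsilon_1a_1+\dots+\epsilon_{i+1}a_{i+1}+k_1+\dots+k_i+\tfrac i2.$$
We write $\xi^+$ when all $\epsilon_i=1$, and we let $\mathbb N=\{0,1,2,\dots\}$.

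**Lemma 2.** *Every weight of a finite-dimensional $R$-module has the form $\sigma\xi^\epsilon(\mathbf k)$ with $\mathbf k\in\mathbb N^3$.*

*Proof.* Let $\xi$ be a weight and put $s=\xi$ in $\Phi_i$. By (2), $\xi\pm\mathbf 1_i$ is again a weight unless $\Phi_i(\xi_i\pm\frac12)=0$. There are finitely many weights, and $\Phi_i$ does not involve $s_i$. So $\Phi_i$ has roots
$$u_i^-\in\xi_i-\tfrac12-\mathbb N,\qquad u_i^+\in\xi_i+\tfrac12+\mathbb N.$$

Write $\equiv$ for congruence modulo $\mathbb Q$. The distinct congruent roots $u_1^\pm$ cannot both have the form $\pm a_1\pm a_2$. Since $a_3\not\equiv0$, three cases remain.

1. One root is $\pm a_1\pm a_2$ and the other is $\pm\xi_2\pm a_3$. Then $\xi_1\equiv\pm a_1\pm a_2$ and $\xi_2\equiv\pm a_1\pm a_2\pm a_3$.
2. $\xi_2\equiv0$ and $\xi_1\equiv\pm a_3$.
3. $\xi_2\equiv\pm a_3$.

Every eigenvalue of any $X_i$ comes from a weight. Exchange the tensor factors $1$ and $3$, which fixes $X_2$. The same trichotomy then shows that $\xi_2$ is congruent to $0$, $\pm a_1$ or $\pm a_1\pm a_2\pm a_3$. This excludes case 3, for every ordering of the factors.

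Now exchange the factors $3$ and $4$, which fixes $X_1$. We find that $\xi_1\equiv\pm a_1\pm a_2$ or $\xi_1\equiv\pm a_4$. This excludes case 2.

In case 1, choose the signs of $\xi_1,\xi_2$ so that $u_1^-=\epsilon_1a_1+\epsilon_2a_2$ and $u_1^+=\xi_2-\epsilon_3a_3$. Then $\xi_1,\xi_2$ have the required form. Among the four numbers $\pm\xi_1\pm a_3$, only $\xi_1+\epsilon_3a_3=\xi_2-k_2-\frac12$ is congruent to $\xi_2$, and it is not $u_2^+$. So $u_2^+=\xi_3-\epsilon_4a_4$ after choosing the sign of $\xi_3$. ∎

### 4.3. Comparison with a Weyl algebra

Let $W$ be the Weyl algebra on $t_1,t_2,t_3$, graded by $\deg t_i=1$ and $\deg\partial_i=-1$. Put $\mathcal D=W_0$ and $N_i=t_i\partial_i$. Identify $\Gamma$ with $\mathbb C[N_1,N_2,N_3]$ by $s=\xi^+(N_1,N_2,N_3)$.

Let $\Sigma\subset\Gamma$ be the set of polynomials in the $N_i$ that have no zero on $\mathbb Z^3$. It is stable under integer shifts, so it is an Ore set in both $\mathcal D$ and $\mathcal H$. The localization $\mathcal D_\Sigma$ acts faithfully on $\mathbb C[t]=\mathbb C[t_1,t_2,t_3]$.

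**Lemma 3.** *There is an isomorphism $\mathcal H_\Sigma\cong\mathcal D_\Sigma$ that is the identity on $\Gamma$.*

*Proof.* **Step 1: a faithful $R$-module.** We use the usual Bargmann model [DIV]. Put $\nu_i=a_i+\frac12$ and $U_i=U/(\Lambda-a_i^2+\frac14)$. The algebra $U_i$ acts on $\mathbb C[w_i]$ by
$$f=-\partial_{w_i},\qquad h=2w_i\partial_{w_i}+2\nu_i,\qquad e=w_i^2\partial_{w_i}+2\nu_iw_i.$$
This action is faithful, because the annihilator of a Verma module is centrally generated.

Since $\mathcal R_4$ is the full centralizer [CGPV], complete reducibility shows that $R$ embeds in $\bigotimes U_i$. So $R$ acts faithfully on $\mathbb C[w_1,\dots,w_4]$, with
$$P_{ij}=-(w_i-w_j)^2\partial_{w_i}\partial_{w_j}+2(w_i-w_j)(\nu_j\partial_{w_i}-\nu_i\partial_{w_j})+2\nu_i\nu_j.\tag{3}$$
As $\sum\nu_i\notin\mathbb Q$, this space is a direct sum of Verma modules for the diagonal $\mathfrak{sl}_2$. Hence $R$ acts faithfully on its lowest weight vectors. These span the space of translation-invariant polynomials, which is $\mathbb C[t]$ for $t_i=w_i-w_{i+1}$.

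**Step 2: a homomorphism $\pi:\mathcal H\to\mathcal D_\Sigma$.** In the variables $t$, formula (3) gives
$$\begin{aligned}X_1&=\xi^+_1(N)^2-t_1(N_1+2\nu_1)\partial_2,\\X_2&=\xi^+_2(N)^2-\bigl(t_1(N_1+2\nu_1)+t_2(2N_1+N_2+2\nu_1+2\nu_2)\bigr)\partial_3,\\X_3&=\xi^+_3(N)^2.\end{aligned}$$
Give $t^{\mathbf k}$ the height $2k_1+k_2$. The off-diagonal terms raise height and preserve degree. The triples $(\xi_i^+(\mathbf k)^2)_i$, for $\mathbf k\in\mathbb Z^3$, are distinct. So $\mathbb C[t]$ has a basis of joint eigenvectors
$$v_{\mathbf k}=t^{\mathbf k}+\text{terms of greater height}\qquad(\mathbf k\in\mathbb N^3).$$
The vectors $\varphi_{\mathbf k}=\varphi_{v_{\mathbf k},\,\xi^+(\mathbf k)}$ span an $\mathcal H$-submodule of $\widetilde{\mathbb C[t]}$. Identify this submodule with $\mathbb C[t]$ by $\varphi_{\mathbf k}\mapsto t^{\mathbf k}$, and call the resulting representation $\pi$.

By (3), for $i=1,2$, the only height-lowering term of $C_{\{i+1,i+2\}}$ is
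$$-t_{i+1}(N_{i+1}+2\nu_{i+2})\partial_i,$$
and it lowers height by one. The last assertion of Lemma 1, with $u=\frac12-\xi_i^+(\mathbf k)$, now gives
$$\pi(\mathbf f_i)=-t_{i+1}\partial_i\cdot2s_i(2s_i-1)(N_{i+1}+2\nu_{i+2}).$$
Thus $\pi(\mathbf f_i)$ is $t_{i+1}\partial_i$ times an element of $\Sigma$.

Inspecting the eight factors shows that $\Phi_i(s_i+\frac12)$ is $(N_i+1)N_{i+1}$ times an element of $\Sigma$. By (2), $\pi(\mathbf e_i)$ is therefore $t_i\partial_{i+1}$ times a unit of $\Gamma_\Sigma$. The algebra $\mathcal D$ is generated by $\Gamma$ and the elements $t_i\partial_{i+1}$, $t_{i+1}\partial_i$. So $\pi$ induces a surjection $\mathcal H_\Sigma\to\mathcal D_\Sigma$.

**Step 3: $\pi$ is injective.** No $\xi_i^+(\mathbf k)$ is zero, so the vectors $\sigma\varphi_{\mathbf k}$ span $\widetilde{\mathbb C[t]}$. By Step 1, the eight sign conjugates of $\ker\pi$ have zero intersection, and hence zero product. Every ideal of $\mathcal H$ is graded by the eigenvalues of the $\operatorname{ad}s_i$. It thus suffices to show that a product of nonzero homogeneous elements of $\mathcal H$ is nonzero.

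Give $R\subset\bigotimes U_i$ the PBW filtration, and give each $s_i$ degree one. Then $\operatorname{gr}R$ consists of polynomials in four vectors $p_1,\dots,p_4\in\mathbb C^2$ that are even in each $p_j$. Up to a nonzero constant, the symbol of $X_i$ is
$$\bar X_i=\sum_{j<l\le i+1}\det(p_j,p_l)^2.$$

No nonempty product of distinct $\bar X_i$ is a square in the fraction field of $\operatorname{gr}R$. Indeed, the square roots of $\bar X_1$ are odd in $p_1$. A product whose largest index is $i\ge2$ has degree two in $p_{i+1}$, with nonzero constant term and no linear term, so it is not a square either. Consequently
$$\operatorname{gr}M=(\operatorname{gr}R)[s]/(s_i^2-\bar X_i:\ i=1,2,3)$$
is a domain.

A homogeneous element $H\in\mathcal H$ of degree $\mu$ acts on $M$ by $m(s)\mapsto m(s+\mu)\,(1\cdot H)$. If $H\ne0$, it multiplies leading symbols by the nonzero symbol of $1\cdot H$. So it is injective on $M$, and products of such elements are nonzero. ∎

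### 4.4. Vanishing of $\operatorname{Ext}^3$

Let $L_k\subset\mathbb C[t]$ be the space of homogeneous polynomials of degree $k$. It is a simple $\mathcal D$-module.

**Lemma 4.** $\operatorname{Ext}^3_{\mathcal D}(L_k,L_k)=0$.

*Proof.* The degree $k$ part of the Koszul resolution of $\mathbb C[t]=W/\sum W\partial_i$ is
$$0\to W_{k+3}\to W_{k+2}^3\to W_{k+1}^3\to W_k\to L_k\to0.$$
The element $\mathsf N=N_1+N_2+N_3$ is central in $\mathcal D$ and acts on $L_k$ by $k$. Induction on $d$, starting from $\sum\partial_it_i=\mathsf N+3$, gives for $w\in W_d$
$$\sum_{|\mu|=d}\frac{d!}{\mu!}(w\partial^\mu)t^\mu=b_d(\mathsf N)w,\qquad b_d(\mathsf N)=(\mathsf N+2)(\mathsf N+1)\cdots(\mathsf N+3-d).\tag{4}$$
Here $w\partial^\mu\in\mathcal D$. So multiplication by $b_d(\mathsf N)$ on $W_d$ factors through a free module.

For $0\le d\le k+2$ we have $b_d(k)\neq0$, and therefore $\operatorname{Ext}^{>0}_{\mathcal D}(W_d,L_k)=0$. By dimension shifting, $\operatorname{Ext}^3_{\mathcal D}(L_k,L_k)$ is a quotient of $\operatorname{Hom}_{\mathcal D}(W_{k+3},L_k)$.

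For $d=k+1$, each $w\partial^\mu$ in (4) kills $L_k$. Hence $\operatorname{Hom}_{\mathcal D}(W_{k+1},L_k)=0$. Since $W_{k+3}=\sum_{i,j}W_{k+1}t_it_j$, also $\operatorname{Hom}_{\mathcal D}(W_{k+3},L_k)=0$. ∎

**Proposition 5.** *Let $V$ be a finite-dimensional $R$-module.*

1. *Every composition factor of $\widetilde V$ has a type $(\sigma,\epsilon,k)$, meaning that its $\Gamma$-eigenvalues are the points $\sigma\xi^\epsilon(\mathbf k)$ with $\mathbf k\in\mathbb N^3$ and $k_1+k_2+k_3=k$, each with multiplicity one.*
2. $\operatorname{Ext}^3_{\mathcal H}(\widetilde V,\widetilde V)=0$.

*Proof.* Let $L$ be a composition factor. By Lemma 2, after changing signs of the $s_i$ and the $a_i$, it has an eigenvector with eigenvalue $\xi^+(\mathbf k)$, where $\mathbf k\in\mathbb N^3$. This vector generates $L$, so $\Sigma$ acts invertibly on $L$.

By Lemma 3, $L$ is a simple $\mathcal D_\Sigma$-module. Being finite-dimensional, it is also simple over $\mathcal D$. It is a quotient of $\mathcal D/\sum\mathcal D(N_i-k_i)$. That weight module is generated by a one-dimensional weight space, so it has a unique simple quotient, which must be $L_k$. This proves (1) and shows that the type determines $L$.

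Ore localization is flat. So for any composition factor $L'$,
$$\operatorname{Ext}^3_{\mathcal H}(L',L)=\operatorname{Ext}^3_{\mathcal D_\Sigma}(L'_\Sigma,L).$$
If $L'\cong L$, this is $\operatorname{Ext}^3_{\mathcal D}(L_k,L_k)=0$.

Otherwise let $L'$ have type $(\sigma,\epsilon,k')$. If $(\sigma_3,\epsilon,k')\neq(1,+,k)$, the central element $s_3$ acts on $L$ and $L'$ by different scalars. In the remaining case $\sigma_i=-1$ for some $i\le2$. Then the eigenvalues of $N_i$ on $L'$ are not integers, so $L'_\Sigma=0$. In both cases the Ext group vanishes. Part (2) follows by induction on length. ∎

## 5. Test elements

We use the normalized Hochschild complex, with boundary $\mathsf b$ and Connes operator $\mathsf B$ [L, §2.1]. In degree zero, $\mathsf B[p]=[1\otimes p]\in HH_1$. Put
$$b_\epsilon=\epsilon_1a_1+\epsilon_2a_2+\epsilon_3a_3,\qquad\varrho(s)=s(s^2-a_3^2)\prod(s\pm a_1\pm a_2\pm a_3),$$
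where $s$ is now a single variable. The polynomial $\varrho$ is odd and monic.

**Proposition 6.** *There is an odd $m>0$ with the following property. For every $F\in\varrho^m\mathbb C[s^2]$ there is $p_F\in\Gamma$, linear in $F$, such that $\mathsf B[p_F]=0$ in $HH_1(\mathcal H)$, and*
$$\operatorname{tr}(p_F\mid L)=\sum_{j=1}^{k+1}F(b_\epsilon+j)\tag{5}$$
*for every $L$ of type $(\sigma,\epsilon,k)$.*

*Proof.* Regard $\Phi=\Phi_1$ as an element of $\mathcal O=\mathbb C[u,s]$, with $s=s_2$. Its zero set consists of eight lines $u=cs+c'$, with slopes $c\in\{0,\pm1\}$. These lines are disjoint where $\varrho(s)\neq0$. Choose $g\in\mathcal O[\varrho^{-1}]$ that equals the slope on each line.

Let $\mathcal N=\Phi\,\Omega^1_{\mathcal O}+\mathcal O\,d\Phi$. A one-form lies in $\mathcal N[\varrho^{-1}]$ exactly when it pulls back to zero on each line. This holds for $dg$ and for $g\,ds-du$. Choose an odd $m$ so large that multiplication by $\varrho^{m-1}$ takes $g$ into $\mathcal O$ and takes both forms into $\mathcal N$. Then $G=Fg\in\mathcal O$, and
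$$dG-F'(s)\,du=F\,dg+F'\,(g\,ds-du)\in\mathcal N.\tag{6}$$
Let a superscript $\pm$ denote the substitution $u=s_1\pm\frac12$, $s=s_2$. Define $p_F=G^+-G^-$.

We claim that for $\omega\in\mathcal N$, the forms $\omega^+$ and $\omega^-$ have the same image under $\Omega^1_\Gamma=HH_1(\Gamma)\to HH_1(\mathcal H)$. Such $\omega$ are sums of forms $g_1\,d(g_2\Phi)$, so it suffices to treat one of these. Put $\mathbf e=\mathbf e_1g_2^+$ and $\mathbf f=\mathbf f_1$. By (2), $\mathbf{fe}=(g_2\Phi)^+$ and $\mathbf{ef}=(g_2\Phi)^-$. Modulo Hochschild boundaries,
$$g_1^+\otimes\mathbf{fe}\ \sim\ g_1^+\mathbf f\otimes\mathbf e+\mathbf eg_1^+\otimes\mathbf f\ =\ \mathbf fg_1^-\otimes\mathbf e+g_1^-\mathbf e\otimes\mathbf f\ \sim\ g_1^-\otimes\mathbf{ef}.$$
This proves the claim. Since $(F'du)^+=(F'du)^-$, equation (6) gives $\mathsf B[p_F]=0$.

To prove (5), group the eigenvalues of $L$ by $j=k_1+k_2+1$. In such a group, $s_2=\sigma_2(b_\epsilon+j)$. With $u_0=\epsilon_1a_1+\epsilon_2a_2$, the sum of $p_F$ over the group telescopes to
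$$\sigma_1\bigl(G(\sigma_1(u_0+j),s_2)-G(\sigma_1u_0,s_2)\bigr).$$
The two points lie on lines of slopes $\sigma_1\sigma_2$ and $0$. So the sum is $\sigma_2F(s_2)$, which equals $F(b_\epsilon+j)$ because $F$ is odd. ∎

## 6. An obstruction from cyclic homology

In this section $\mathfrak g=\mathfrak{sl}_N(\mathbb C)$ with $N\ge2$, and $\mathcal U=U(\mathfrak g)$. The letter $V$ ranges over the finite-dimensional simple $\mathfrak g$-modules.

**Proposition 7.** *Let $H$ be an algebra, $\psi:H\to\mathrm{Mat}_r(\mathcal U)$ a homomorphism, and $p\in H$. Assume that*

1. $\mathsf B[p]=0$ *in* $HH_1(H)$;
2. $\operatorname{Ext}^3_H(V^r,V^r)=0$ *for all $V$;*
3. *the numbers $\operatorname{Re}\operatorname{tr}(p\mid V^r)/\dim V$ are bounded below.*

*Then these numbers do not depend on $V$.*

*Proof.* We use three standard facts [L, §§1.2, 2.2, 3.3].

* Connes' sequence $HH_2\to HC_2\xrightarrow{\mathsf S}HC_0\xrightarrow{\mathsf B}HH_1$ is exact.
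* The maps $\mathsf S$ and $\mathsf B:HC_i\to HH_{i+1}$ commute with algebra homomorphisms and with the generalized matrix trace.
* For a $\mathcal U$-bimodule $Z$, antisymmetrization gives $H_i(\mathfrak g,Z^{\mathrm{ad}})\cong H_i(\mathcal U,Z)$.

If the adjoint action on $Z$ is locally finite, the last group is $H_i(\mathfrak g)\otimes Z/[\mathfrak g,Z]$. We have $H_1(\mathfrak g)=H_2(\mathfrak g)=0$. The space $H_3(\mathfrak g)$ is one-dimensional, spanned by $e\wedge f\wedge h$ for a root $\mathfrak{sl}_2$.

Put $\overline{\mathcal U}=\mathcal U/[\mathcal U,\mathcal U]$. It follows that $\mathsf S:HC_2(\mathcal U)\to\overline{\mathcal U}$ is bijective and that $HH_3(\mathcal U)=\overline{\mathcal U}$. Define
$$\square=\mathsf B\mathsf S^{-1}:\overline{\mathcal U}\to\overline{\mathcal U}.$$
Symmetrization identifies $S(\mathfrak g)^{\mathfrak g}$ with the centre of $\mathcal U$, and the centre maps isomorphically onto $\overline{\mathcal U}$. The traces $\operatorname{tr}_V$ separate the points of $\overline{\mathcal U}$.

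**Step 1: $\square$ is a convolution.** For a trace $\chi$ on $\mathcal U$, write $\chi*w=(\mathrm{id}\otimes\chi)\Delta w$. The coproduct gives a homomorphism $\mathcal U\to\mathcal U\otimes\operatorname{End}V$. Followed by the generalized trace, it induces an endomorphism of Connes' sequence. On chains, in Sweedler notation, this is
$$w_0\otimes\dots\otimes w_i\mapsto\sum\operatorname{tr}_V(w_0''\cdots w_i'')\;w_0'\otimes\dots\otimes w_i'.$$
If $w_1,\dots,w_i\in\mathfrak g$, then in the normalized complex this map just replaces $w_0$ by $\operatorname{tr}_V*\,w_0$. So it acts as $\operatorname{tr}_V*$ on both $HC_0$ and $HH_3$. Therefore $\square$ commutes with $\operatorname{tr}_V*$.

Let $\varepsilon$ be the counit and put $q=\varepsilon\circ\square$. Then
$$\operatorname{tr}_V(\square w)=\varepsilon(\operatorname{tr}_V*\,\square w)=q(\operatorname{tr}_V*\,w)=\operatorname{tr}_V(q*w).$$
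Hence $\square w=q*w$.

Symmetrization is an isomorphism of coalgebras. So on $S(\mathfrak g)^{\mathfrak g}$ we have $\square=\sum_{i\ge0}q_i$. Here $q_i$ is the invariant constant-coefficient operator, homogeneous of order $i$, determined by the restriction of $q$ to symmetrized elements of degree $i$. All these operators are defined over $\mathbb R$.

**Step 2: the lowest term of $\square$ is the Laplacian.** We have $q_0=0$, because $1$ lifts to the cycle $(0,1)\in HC_2$, which $\mathsf B$ kills. Invariance gives $q_1=0$.

To compute $q_2$, put
$$t=h\otimes h+2e\otimes f+2f\otimes e,\qquad c=h^2+2ef+2fe.$$
Let $\omega$ be the alternating sum of the six permutations of $e\otimes f\otimes h$. Then
$$\mathsf b\omega=t,\qquad\mathsf b(1\otimes t)=2t-1\otimes c.$$
So $(1\otimes t-2\omega,\ c)$ is a cycle of the $(\mathsf b,\mathsf B)$-complex that lifts $c$. Its image under $\mathsf B$ is $-6\,(1\otimes\omega)$. Thus $q(c)\neq0$, and $q_2$ is a nonzero multiple of the Laplacian of the trace form.

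**Step 3: $\square w=0$, where $w\in\mathcal U$ is the matrix trace of $\psi(p)$.** By hypothesis 1, $[p]=\mathsf S\zeta$ for some $\zeta\in HC_2(H)$. Then $\square w$ is the image of $\mathsf B\zeta\in HH_3(H)$.

The number $\operatorname{tr}_V(\square w)$ is the further image of this class in $H_3(\mathcal U,\operatorname{End}V)=\mathbb C$. The composite map from $HH_3(H)$ factors through $H_3(H,\operatorname{End}V^r)$. The dual of that space is $\operatorname{Ext}_H^3(V^r,V^r)=0$. So $\operatorname{tr}_V(\square w)=0$ for all $V$, and $\square w=0$.

**Step 4: positivity.** Represent $w$ by $P+iP'$, where $P,P'$ are invariants in $S(\mathfrak{sl}_N(\mathbb R))$. Then $\square P=0$. The number in hypothesis 3 is the scalar by which the symmetrization of $P$ acts on $V$.

Suppose $P$ has degree $d>0$, with leading form $P_d$. Steps 2 and 3 give $q_2P_d=0$. For $\lambda$ dominant integral, the symmetrization of $P$ acts on the module of highest weight $j\lambda$ by
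$$P_d(\lambda)j^d+O(j^{d-1}).$$
Hypothesis 3 therefore forces $P_d\ge0$ on the dominant chamber.

Identify $\mathfrak g^*$ with $\mathfrak g$ by the trace form. By invariance, $P_d\ge0$ on the Euclidean space of traceless Hermitian matrices. It is harmonic there and vanishes at $0$. The mean value property gives $P_d=0$, a contradiction. So $P$ is constant. ∎

## 7. Proofs of Theorems B and C

**Proof of Theorem B.** Each generator $C_{ij}$ lies in a copy of $\mathcal R_4$, so we may take $n=4$. By Ado's theorem and the PBW theorem, we may take $\mathfrak g=\mathfrak{sl}_N(\mathbb C)$. Then $\phi$ factors through $R$ and induces a homomorphism $\mathcal H\to\mathrm{Mat}_8(\mathcal U)$.

For a finite-dimensional simple $\mathfrak g$-module $V$ and $F\in\varrho^m\mathbb C[s^2]$, put
$$\tau_F(V)=\operatorname{Re}\operatorname{tr}(p_F\mid\widetilde V)/\dim V.$$
Suppose $F$ is monic. Then there is $c\geq0$ with $\operatorname{Re}F(b_\epsilon+j)\ge-c$ for all $\epsilon$ and all $j\ge1$. A factor of type $(\sigma,\epsilon,k)$ has dimension at least $k+1$, so (5) gives $\tau_F(V)\ge-8c$. By Propositions 5, 6 and 7, $\tau_F(V)$ does not depend on $V$. Every $F\in\varrho^m\mathbb C[s^2]$ is a difference of two monic elements of that space, so the same holds for every $F$.

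Fix $V$. The numbers $b_\epsilon+j$ with $j\ge1$ are not roots of $\varrho$, and distinct ones have distinct squares. So we can choose $F$ with
$$F(b_\epsilon+j)=j-1\qquad\text{for all }\epsilon\text{ and }1\le j\le\dim\widetilde V.$$
On the trivial $\mathfrak g$-module, $X_2$ has only one eigenvalue. Only types with $k=0$ occur there, so $\tau_F(\mathbb C)=0$. Hence $\tau_F(V)=0$. By (5), each composition factor of $\widetilde V$ contributes $k(k+1)/2$ to the trace. Therefore all of them have $k=0$.

Consider a generalized eigenspace of the central element $X_3$ in $V$. Its eigenvalue $\xi_3^\epsilon(0)^2$ determines $\epsilon$. On this space $A=C_{12}$ therefore has the single eigenvalue
$$\theta=u_0(u_0+1)\ne0,\qquad u_0=\epsilon_1a_1+\epsilon_2a_2.$$
By (1), the element $D=\frac12[C_{12},C_{23}]$ is killed by the operator
$$Z\mapsto[A,[A,Z]]-2(AZ+ZA).$$
On endomorphisms of the generalized eigenspace, the only eigenvalue of this operator is $-4\theta$. So $D$ acts as zero on $V$.

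Finite-dimensional simple modules separate the elements of $\mathcal U$, so $\phi(D)=0$. By symmetry, all the $\phi(C_{ij})$ commute. Thus $\phi(R)$ is a finitely generated commutative domain.

Each character of $\phi(R)$ is a one-dimensional $R$-module. By Lemma 2 and symmetry, each $C_{ij}$ takes only finitely many values on such modules. So $\phi(R)$ has finitely many characters, and the Nullstellensatz gives $\phi(R)=\mathbb C$. ∎

**Proof of Theorem C.** If $|J|\le3$, permute the tensor factors and apply Theorem A.

Suppose instead that an embedding exists with $J\supseteq\{1,2,3,4\}$. By Ado's theorem we may take $\mathfrak g=\mathfrak{sl}_N$. Restrict to the rational form of $\mathcal R_4$. This gives an embedding
$$\mathcal R_{4,\mathbb Q}\to K_0\otimes_{\mathbb Q}U(\mathfrak{sl}_N(\mathbb Q)),$$
where $K_0\subseteq K$ is a finitely generated $\mathbb Q$-algebra.

Some finite product of prime ideals of $K_0$ is zero. Since $\mathcal R_{4,\mathbb Q}$ is a domain, the map remains injective modulo one of these primes, say $\mathfrak q$. Embed $K_0/\mathfrak q$ in $\mathbb C$. We obtain an injective homomorphism $\mathcal R_{4,\mathbb Q}\to U(\mathfrak{sl}_N(\mathbb C))$ that sends each $C_i$ to a number $a_i^2-\frac14$.

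The $C_i$ are algebraically independent, so the $a_i$ are algebraically independent over $\mathbb Q$. Theorem B, applied to the $\mathbb C$-linear extension, shows that the image is commutative. But $[C_{12},C_{23}]\neq0$, a contradiction. ∎
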